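\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[letterpaper,textheight=22cm,textwidth=14.4cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{nota}[subsubsection]{Notation}
\newtheorem{recollect}[subsubsection]{Recollections}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
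\newcommand{\tA}{\widetilde{\A}}
\newcommand{\tB}{\widetilde{\B}}
\newcommand{\tC}{\widetilde{\sC}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\catp}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\ucatp}{\underline{\mathrm{Cat}}^{\mathrm{perf}}}
\newcommand{\prst}[1]{\mathrm{Pr}^L_{#1,\mathrm{st}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\title[A binomial filtration for norms]{A binomial filtration for norms and equivariant motivic equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilman and Ramzi proved that, for a finite group $G$, the multiplicative norms on perfect $G$-stable categories preserve motivic equivalences. We give a simpler proof. After Ind-completion, the norm of the middle term of a Karoubi sequence has a semiorthogonal decomposition given by the binomial formula, and this can be read off from the universal property of the norm. The theorem then follows by an orthogonality argument. We need no colimits of cubes of categories, no geometric fixed points, and no structure theory for the category of motives.
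\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the structure on algebraic K-theory is most easily built one categorical level up, on the localizing motives of Blumberg--Gepner--Tabuada \cite{BGT}. By Ramzi--Sosnilo--Winges \cite{RSW}, motives arise from stable categories by inverting a class of maps, the motivic equivalences. Even a nonlinear operation on stable categories therefore descends to motives once it respects this class. Hilman and Ramzi \cite{HR} showed that the multiplicative norms of equivariant homotopy theory are operations of this kind, and in this way they put norms on equivariant nonconnective K-theory. The purpose of this note is to give a simpler proof of their theorem.

\subsection{The main results}
Fix a finite group $G$. For a finite $G$-set $V$, let $\catp_V$ be the category of perfect $V$-stable categories, and write $\catp_H$ when $V=G/H$. A map in $\catp_V$ is a \emph{motivic equivalence} if all finitary $V$-localizing invariants invert it. The following is the main theorem of \cite{HR}, in the general form of their Theorem 3.2.1.

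\begin{alphThm}[Hilman--Ramzi; cf.\ Theorem \ref{thm:main}]\label{A}
For every map $w\colon W\to V$ of finite $G$-sets, the norm $w_\otimes\colon\catp_W\to\catp_V$ preserves motivic equivalences. In particular, so does $\N_H^K\colon\catp_H\to\catp_K$ for all $H\le K\le G$.
\end{alphThm}

The obstacle is that norms do not preserve Karoubi sequences. Our second result computes the defect. For a subset $S$ of a finite $G$-set, let $G_S$ be its setwise stabilizer and let $\N^S$ be the norm along the map of $G_S$-sets $S\to\ast$.

\begin{alphThm}[cf.\ Theorem \ref{thm:filtration}]\label{B}
Let $W$ be a $G$-set with $n\ge1$ elements and let $\A\to\B\to\sC$ be a Karoubi sequence in $\catp_W$. There is a filtration $\N^W\A=\F_0\subseteq\dots\subseteq\F_n=\N^W\B$ by full subcategories in $\catp_G$ with
\[
\F_k/\F_{k-1}\simeq\bigoplus_{[S],\ |S|=k}\Ind_{G_S}^G\big(\N^S\sC\otimes\N^{W\setminus S}\A\big),
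\]
where the sum runs over the $G$-orbits of $k$-element subsets of $W$.
\end{alphThm}

The idea is to construct the graded pieces first. After Ind-completion, both $\A$ and $\sC$ embed in $\B$ by colimit-preserving functors, so every term of the binomial formula embeds in $\N^W\B$. These terms are semiorthogonal because a tensor product with a zero factor vanishes, and they generate because norms distribute over pushouts. The stages of the filtration are the subcategories generated by the first few terms, so their inclusions are fully faithful by definition.

When $W=G/H$, the pieces with $0<k<n$ are induced from proper subgroups. Hence $F\circ\N_H^G$ is localizing whenever $F$ is localizing and kills such induced categories. To prove Theorem \ref{A}, we let $c$ be the cofiber of $E(\N_H^Gf)$, for an invariant $E$ and a motivic equivalence $f$. By induction on $|G|$ we may take $F=\map(E(-),c)$, and this gives $\map(c,c)=0$.

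\subsection{Relation to other work}
The only earlier proof of Theorem \ref{A} that we know of is the one in \cite{HR}, and we owe our outline to it: filter by the size of subsets, deduce that the norm is exact modulo induced objects, and induct on the group. The two main steps are carried out differently.

First, in \cite[Prop.~3.2.3]{HR} the stages of the filtration are colimits of categories over truncated equivariant cubes, and most of the work goes into showing that the maps between them are fully faithful. That takes an adjointability argument for ordinary cubes, geometric fixed points of $G$-categories, a criterion for full faithfulness in terms of these, and a separate induction on $G$. The semiorthogonal decomposition replaces all four. Second, the final induction in \cite{HR} takes place in the geometric fixed points of the $G$-category of motives. This has to be shown $G$-stable and $G$-presentable beforehand, using \cite{RSW} and a description of $G$-stable categories as modules over $G$-spectra. The functor $\map(E(-),c)$ replaces this step. We neither use nor reprove the presentability of motives or the corepresentability of K-theory.

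Several ingredients have older sources. The filtration of an indexed power by the size of subsets appears in Hill--Hopkins--Ravenel \cite[App.~A.3]{HHR}. For $C^*$-algebras, Bunke \cite{Bun} constructs such a tower and proves that multiplicative induction becomes exact on the cofiber of an assembly map. The closest precursor of our proof of Theorem \ref{B} is the work of Koseki \cite{Kos}, who passes from a semiorthogonal decomposition of a dg category to one of its symmetric products. That norms preserve adjunctions is \cite[Lem.~4.4.3]{HilPres}, and Lemma \ref{lem:mackey} below is \cite[Cor.~3.1.12]{HR}. We include proofs of both, the second by a double dualization in place of the adjunction of \cite[App.~A]{HR}.

Like \cite{HR}, we take as given the construction of the norms, due to Nardin \cite{Nar} and Hilman--Juran--Stewart \cite{HJS}, without which Theorem \ref{A} cannot be stated.\footnote{For small categories, the construction in \cite{HJS} uses the equivariant finiteness of finite $G$-posets from \cite[App.~C]{HR}. That fact involves neither Karoubi sequences nor motives.} Our arguments invoke no result of \cite{HR}.

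\subsection{Organization of the paper}
In \S\ref{sec:elements} we state the foundations that we use and draw three consequences from the universal property of norms. In \S\ref{subsec:defs} we describe motivic equivalences in terms of unparametrized functors. Theorems \ref{A} and \ref{B} are proved in \S\ref{subsec:main}.

\section{Elements}\label{sec:elements}

Categories are $\infty$-categories. Stable categories are locally small, and $\map$ denotes their ordinary mapping spectra.

\subsection{Stable \texorpdfstring{$G$}{G}-categories and Karoubi sequences}

\begin{recollect}[Parametrized categories]
For a finite $G$-set $V$, a \emph{$V$-category} $\X$ is a contravariant functor $U\mapsto\X_U$ from finite $G$-sets over $V$ to categories which takes disjoint unions to products. It may be specified separately over each orbit of $V$. We call the $\X_U$ its levels, identify $G/L$-categories with $L$-categories, and write $\X_L$ for $\X_{G/L}$. Restriction of parametrized categories along $w\colon W\to V$ has a right adjoint, given by $(w_*\X)_U=\X_{W\times_VU}$.

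A pointed $V$-category is \emph{$V$-semiadditive} if its restriction functors have adjoints $u_!\dashv u^*\dashv u_*$ satisfying base change and the canonical maps $u_!\to u_*$ are equivalences. The canonical map is adjoint to the map $u^*u_!\to\id$ which, in the base change formula, is the identity on the diagonal summand and zero on the rest. A \emph{$V$-stable} category is one which is $V$-semiadditive and levelwise stable. For $u\colon G/L\to G/G$ we also write $\Ind_L^G=u_!$ and $\Res_L^G=u^*$.
\end{recollect}

\begin{recollect}[Presentability]
Parametrized colimits are built from levelwise colimits and the functors $u_!$ \cite[\S12]{Sha}, and a $V$-stable category is $V$-presentable exactly when it is levelwise presentable \cite[Thm.~6.1.2]{HilPres}. Such categories and the functors preserving parametrized colimits form $\prst{V}$. We call a full $V$-subcategory of an object of $\prst{V}$ \emph{localizing} if it is closed under the $u_!$ and each of its levels is generated under colimits and shifts by a set of objects. It is then closed under parametrized colimits and lies in $\prst{V}$.
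\end{recollect}

\begin{recollect}[Karoubi sequences]\label{rec:karoubi}
The small, levelwise idempotent-complete $V$-stable categories, with the levelwise exact $V$-functors commuting with the $u_!$, form $\catp_V$. As $V$ varies, these form a $G$-semiadditive and $G$-presentable $G$-category $\ucatp_G$, in which $w_!\simeq w_*$ is given by the formula above. Limits and colimits in $\catp_V$ are computed levelwise in $\catp$. See \cite[Thm.~B and Cor.~2.5.8]{HilMot}.

A \emph{Karoubi sequence} $\A\xrightarrow{i}\B\xrightarrow{p}\sC$ is a sequence in $\catp_V$ which is both a fiber and a cofiber sequence. This is a levelwise condition, so the usual theory \cite[\S5]{BGT} applies. In particular, it is equivalent to ask that $i$ be fully faithful with cofiber $p$.

Write $\tA$ for the levelwise Ind-completion, and keep the names of functors when completing. Then $i\colon\tA\to\tB$ is fully faithful, $p\colon\tB\to\tC$ is the Verdier quotient by its image, and the right adjoint $p^R$ is fully faithful. We have $i^Rp^R=0$ and cofiber sequences
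\begin{equation}\label{eq:triangle}
ii^Rb\longrightarrow b\longrightarrow p^Rpb .
\end{equation}
Both $i^R$ and $p^R$ are morphisms in $\prst{V}$. Indeed, they are $V$-functors since $i$ and $p$ commute with the $u_!$. They preserve levelwise colimits since $i$ and $p$ preserve compact objects, and as right adjoints they commute with $u_*\simeq u_!$.
\end{recollect}

\subsection{Norms and pure tensors}

\begin{recollect}[Norms]\label{rec:norms}
Let $w\colon W\to V$ be a map of finite $G$-sets. A $V$-functor $\mu\colon w_*\X\to\Y$ is \emph{distributive} if for every small $W$-diagram $d\colon K\to\X$ the canonical map
\[
\colim_{w_*K}\,(\mu\circ w_*d)\longrightarrow\mu(\colim_Kd)
\]
is an equivalence, and the same holds after every base change $U\to V$. We use the following facts from \cite{Nar} and \cite[Thms.~A, B, D and E]{HJS}.
\begin{enumerate}[label=(N\arabic*)]
\item The categories $\prst{V}$ form a $G$-symmetric monoidal category. In particular, the norms $w_\otimes$ commute with base change, and the norm along $W'\sqcup W''\to V$ is the tensor product of the norms along the two summands.
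\item For $\X\in\prst{W}$ there is a distributive functor $\mu\colon w_*\X\to w_\otimes\X$, natural in $\X$ and compatible with base change. For $\Y\in\prst{V}$, precomposition with $\mu$ is an equivalence from the category of colimit-preserving $V$-functors $w_\otimes\X\to\Y$ to that of distributive functors $w_*\X\to\Y$.
\item The $G$-category $\ucatp_G$ has a $G$-symmetric monoidal structure whose norms are themselves distributive, and Ind-completion is $G$-symmetric monoidal.
\end{enumerate}
By (N3), the tensor product on $\catp_V$ preserves colimits in each variable. Moreover, $w_\otimes\colon\catp_W\to\catp_V$ preserves filtered colimits: for $I$ filtered, the diagonal $I\to w_*I$ is levelwise a diagonal $I\to I^m$, and so is cofinal by \cite[Thm.~6.7]{Sha}.
\end{recollect}

\begin{nota}
For a finite $G$-set $W$, we write $\N^W$, or just $\N$, for the norm along $w\colon W\to\ast$. We use the same symbol when $W$ is regarded as an $L$-set for some $L\le G$. An object $x\in(w_*\X)_L$ has one \emph{component} for each $L$-orbit of $W$, and we call $\mu(x)\in(\N\X)_L$ a \emph{pure tensor}.
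\end{nota}

\begin{lem}\label{lem:norms}
Let $W$ be a finite $G$-set and let $f\colon\X\to\Y$ be a morphism in $\prst{W}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $f$ has a right adjoint $g$ which is also a morphism in $\prst{W}$, then $\N f\dashv\N g$. If moreover $f$ or $g$ is fully faithful, then so is its norm.
\item If a morphism $h\colon\N\X\to\D$ in $\prst{G}$ takes all pure tensors into a localizing $G$-subcategory $\sL\subseteq\D$, then $h$ lands in $\sL$.
\item A pure tensor with a zero component is zero. If $f$ is zero over some orbit of $W$, then $\N f=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (N2), a natural transformation $\alpha$ between morphisms of $\prst{W}$ determines a transformation $\N\alpha$, unique up to homotopy, with $(\N\alpha)\mu\simeq\mu(w_*\alpha)$. By uniqueness, this assignment respects identities, composition and whiskering. It therefore preserves the triangle identities, and the invertibility of a unit or counit.

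(2) The functor $h\mu$ is distributive as a functor to $\sL$, so it extends to $\N\X\to\sL$. By uniqueness, the composite of this extension with the inclusion is $h$.

(3) We may work at level $G$. If $x$ vanishes on the orbit $O$, then $x$ is the colimit of a diagram whose shape $K$ is empty over $O$ and a point elsewhere. Since $w_*K$ is empty, distributivity gives $\mu(x)=0$. For the last claim, this shows that $(\N f)\mu\simeq\mu(w_*f)$ is zero, and we apply (2) with $\sL=0$.
\end{proof}

\section{Norms on equivariant localizing motives}

\subsection{Motivic equivalences}\label{subsec:defs}
We use the definitions of \cite[\S3.1]{HR}.

\begin{defn}
A \emph{finitary $G$-localizing invariant} is a $G$-functor $E\colon\ucatp_G\to\E$ to a $G$-stable category which preserves finite indexed coproducts and which, at each level, preserves filtered colimits and takes Karoubi sequences to cofiber sequences. A map in $\catp_G$ is a \emph{motivic equivalence} if every such $E$ inverts it. The same definition over a finite $G$-set $V$ gives the maps in $\catp_V$ which are motivic equivalences over each orbit.

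A \emph{Mackey invariant} (in full, a finitary Mackey localizing invariant) is an ordinary functor from $\catp_V$ to a stable category which preserves zero objects and filtered colimits and takes Karoubi sequences to cofiber sequences.\footnote{The arguments below are unchanged if all targets of invariants are required to be cocomplete.} It preserves finite sums, because $\A\to\A\oplus\B\to\B$ is a split Karoubi sequence.
\end{defn}

\begin{lem}\label{lem:mackey}
A map in $\catp_G$ is a motivic equivalence if and only if every Mackey invariant inverts it.
\end{lem}
\begin{proof}
The top level $E_G$ of a finitary $G$-localizing invariant $E$ is a Mackey invariant. It remains to show that every Mackey invariant $F\colon\catp_G\to\E$ factors through some such $E_G$.

For a finite $G$-set $U$, let $\sT_U\subseteq\Fun(\catp_U,\E)$ be the full subcategory on the functors $Fz_!v^*$, for spans of finite $G$-sets $U\xleftarrow{v}Z\xrightarrow{z}\ast$. These are Mackey invariants, since $z_!$ and $v^*$ preserve limits and colimits. The category $\sT_U$ is closed under finite sums, and it is essentially small because its objects are a set of finitary functors on a presentable category. Let $\M_U=\Fun^{\oplus}(\sT_U,\E)$ be the stable category of functors preserving finite sums, and consider the evaluation functor
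\[
E_U\colon\catp_U\longrightarrow\M_U,\qquad E_U(\A)(\tau)=\tau(\A).
\]
It is a Mackey invariant, since each $\tau\in\sT_U$ is one.

Precomposition with the functors $u^*$ and $u_!\simeq u_*$ of $\ucatp_G$ preserves the subcategories $\sT_U$, by base change in the second case. So each composite $\theta$ of such functors induces a functor between the corresponding categories $\M_U$, namely $m\mapsto m(-\circ\theta)$. This assignment is a covariant $2$-functor which preserves zero functors, and evaluation is $2$-natural for it. Since $\sT_{U\sqcup U'}\simeq\sT_U\times\sT_{U'}$, the restriction functors make $\M$ a $G$-category and $E$ a $G$-functor.

A $2$-functor preserving zero functors preserves the adjunctions $u_!\dashv u^*\dashv u_*$, their base change equivalences, and the canonical equivalences $u_!\to u_*$. Hence $\M$ is $G$-stable, and $E$ commutes with the $u_!$ by $2$-naturality. Thus $E$ is a finitary $G$-localizing invariant, and $F$ is $E_G$ followed by evaluation at $F\in\sT_{G/G}$.
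\end{proof}

\begin{cor}\label{cor:linear}
Restriction along a map of finite $G$-sets preserves motivic equivalences. So does the tensor product on $\catp_G$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:mackey}, it is enough that restriction along maps of orbits and the functors $\D\otimes-$ preserve colimits and Karoubi sequences. For restriction this is clear. The functor $\D\otimes-$ preserves colimits by (N3). It preserves fully faithful functors by Lemma \ref{lem:norms}(1), applied to Ind-completions with $W=\ast\sqcup\ast$. It therefore preserves Karoubi sequences.
\end{proof}

\subsection{The binomial filtration and the main theorem}\label{subsec:main}

\begin{thm}\label{thm:main}
For every map $w\colon W\to V$ of finite $G$-sets, the norm $w_\otimes\colon\catp_W\to\catp_V$ preserves motivic equivalences.
\end{thm}

The Dwyer--Kan localization of a $G$-symmetric monoidal category at a wide $G$-subcategory closed under norms inherits a $G$-symmetric monoidal structure \cite[Prop.~2.3.4]{HilMot}. As in \cite{HR}, the theorem therefore puts norms on $G$-localizing motives, which are by definition the localization of $\ucatp_G$ at the motivic equivalences. We will deduce it from the following precise form of Theorem \ref{B}.

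\begin{thm}\label{thm:filtration}
Let $W$ be a $G$-set with $n\ge1$ elements and let $\A\xrightarrow{i}\B\xrightarrow{p}\sC$ be a Karoubi sequence in $\catp_W$. There are full subcategories $\F_0\subseteq\dots\subseteq\F_n=\N\B$ in $\catp_G$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\N i$ is an equivalence from $\N\A$ onto $\F_0$;
\item $\F_k/\F_{k-1}\simeq\bigoplus_{[S],\,|S|=k}\Ind_{G_S}^G(\N^S\sC\otimes\N^{W\setminus S}\A)$ for $1\le k\le n$;
\item $\F_{n-1}\to\N\B\xrightarrow{\N p}\N\sC$ is a Karoubi sequence.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:exact}
Let $F$ be a Mackey invariant on $\catp_G$ with $F\circ\Ind_L^G=0$ for all proper subgroups $L<G$. Then $F\circ\N_H^G$ is a Mackey invariant on $\catp_H$ for every $H\le G$.
\end{cor}
\begin{proof}
The norm preserves zero objects by Lemma \ref{lem:norms}(3), and filtered colimits by Recollections \ref{rec:norms}. Given a Karoubi sequence, apply Theorem \ref{thm:filtration} with $W=G/H$. As $W$ is transitive, $G_S\neq G$ whenever $0<|S|<n$. By (1) and (2), $F$ therefore inverts each of the inclusions $\N\A\simeq\F_0\subseteq\dots\subseteq\F_{n-1}$. Now (3) shows that $F(\N\A)\to F(\N\B)\to F(\N\sC)$ is a cofiber sequence.
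\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
We work in $\N\tB$, which is the Ind-completion of $\N\B$ by (N3). Every construction below commutes with restriction to subgroups, so levelwise claims need only be checked at level $G$.

\smallskip
\textbf{The pieces.} For a subset $S\subseteq W$, consider the $G_S$-functors
\begin{align*}
j_S&=\id\otimes\N^{W\setminus S}i\colon\ \N^S\tB\otimes\N^{W\setminus S}\tA\longrightarrow\Res^G_{G_S}\N\tB,\\
\varphi_S&=\N^Sp^R\otimes\N^{W\setminus S}i\colon\ \N^S\tC\otimes\N^{W\setminus S}\tA\longrightarrow\Res^G_{G_S}\N\tB.
\end{align*}
By (N1), each is the norm of a single functor over the $G_S$-set $W$. We have $\varphi_S=j_S\circ(\N^Sp^R\otimes\id)$. By Lemma \ref{lem:norms}(1), both $j_S$ and $\varphi_S$ are fully faithful, and $j_S$ has right adjoint $j_S^R=\id\otimes\N^{W\setminus S}i^R$.

Let $T$ be a second subset. Over $G_S\cap G_T$, the composite $j_S^R\varphi_T$ is the norm of a functor which is $i^Rp^R=0$ on $T\setminus S$. So it vanishes if $T\not\subseteq S$, by Lemma \ref{lem:norms}(3). Since $\varphi_S$ factors through $j_S$, we obtain, at every level $L\le G_S\cap G_T$,
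\begin{equation}\label{eq:orth}
\map(\varphi_Sx,\varphi_Ty)=0\qquad\text{unless }T\subseteq S.
\end{equation}

Let $W_k$ be the $G$-set of $k$-element subsets of $W$, with projection $t_k\colon W_k\to\ast$. The $\varphi_S$ with $|S|=k$ are the fibers of one $W_k$-functor $\varphi\colon\sP_k\to t_k^*\N\tB$. It is the norm along $W\times W_k\to W_k$ of the functor which is $p^R$ over $\{(s,S):s\in S\}$ and $i$ elsewhere. Summing over $W_k$ gives a morphism in $\prst{G}$,
\[
\psi_k\colon t_{k*}\sP_k\longrightarrow\N\tB,\qquad x\longmapsto t_{k!}\varphi x=\bigoplus_{[S]}\Ind_{G_S}^G\varphi_Sx_S.
\]
By (N3), its source is the Ind-completion of the right side of (2). Let $\sL_k\subseteq\N\tB$ be generated levelwise under colimits by the images of $\psi_0,\dots,\psi_k$. As these functors commute with restriction and induction, $\sL_k$ is a localizing $G$-subcategory. It contains the image of $\varphi_S$ for $|S|=l\le k$, since $\varphi x$ is a retract of $t_l^*t_{l!}\varphi x$.

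\smallskip
\textbf{Semiorthogonality.} Let $O$ run through the orbits of $W_l\times W_k$, with projections $a_O\colon O\to W_l$ and $b_O\colon O\to W_k$. By base change and $a_{O!}\simeq a_{O*}$,
\[
\map(\psi_lx,\psi_ky)\simeq\map(\varphi x,t_l^*t_{k!}\varphi y)\simeq\bigoplus_O\map(a_O^*\varphi x,b_O^*\varphi y).
\]
By \eqref{eq:orth}, only orbits of pairs $(S,T)$ with $T\subseteq S$ contribute. For $l<k$ there are none, so the image of $\psi_k$ is right orthogonal to $\sL_{k-1}$. For $l=k$ only the diagonal contributes, and the diagonal summand of $t_k^*t_{k!}\varphi y$ is $\varphi y$, included by the unit. So $t_{k!}$ induces an equivalence $\map(\varphi x,\varphi y)\simeq\map(\psi_kx,\psi_ky)$, and $\psi_k$ is fully faithful.

\smallskip
\textbf{Generation.} We claim that $j_S$ lands in $\sL_{|S|}$. By Lemma \ref{lem:norms}(2), it suffices to show that $\sL_{|S|}$ contains each pure tensor $\mu(b)\in(\N\tB)_L$ for which $L\le G_S$ and $pb$ vanishes outside $S$. By \eqref{eq:triangle}, $b$ is the pushout of the diagram
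\[
d=\big(0\longleftarrow\Sigma^{-1}p^Rpb\longrightarrow ii^Rb\big),
\]
whose shape we call $\Lambda$. By distributivity, $\mu(b)$ is the parametrized colimit of $\mu\circ w_*d$ over $w_*\Lambda$. So it is enough to see that all values of this diagram lie in $\sL_{|S|}$.

An object of $w_*\Lambda$ at level $L'\le L$ is a choice of a vertex of $\Lambda$ for each $L'$-orbit of $W$. Let $T$ be the union of the orbits for which the middle vertex is chosen. The corresponding value is a pure tensor whose components lie in the image of $p^R$ over $T$, and in the image of $i$ elsewhere. It thus lies in the image of $\varphi_T$, and hence in $\sL_{|S|}$ if $T\subseteq S$. If $T\not\subseteq S$, it has a zero component and vanishes. This proves the claim. As $j_W=\id$, we get $\sL_n=\N\tB$.

\smallskip
\textbf{Compact objects.} By (N3), $j_S$ is the Ind-completion of a functor of perfect categories. Induction preserves compact objects, since restriction preserves colimits. Hence the objects $\Ind_{G_S}^Gj_Sx$, with $x$ compact and $|S|\le k$, are compact in $\N\tB$. They lie in $\sL_k$ by the claim, and they generate it because $\varphi_S$ factors through $j_S$. It follows that $\sL_k$ is the Ind-completion of
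\[
\F_k\coloneqq\sL_k\cap\N\B\in\catp_G.
\]
We have $\F_n=\N\B$, and (1) holds because $\psi_0=\N i$ is fully faithful with image $\sL_0$.

The Ind-completion of $\F_k\to\F_k/\F_{k-1}$ is the levelwise Verdier quotient $q\colon\sL_k\to\sL_k/\sL_{k-1}$. The $G$-functor $q\psi_k$ is fully faithful, since $\psi_k$ is fully faithful with image right orthogonal to $\sL_{k-1}$. It preserves colimits and its image generates, so it is an equivalence. Passing to compact objects gives (2).

Finally, $\N p\circ\varphi_S=0$ for $S\ne W$, by $pi=0$ and Lemma \ref{lem:norms}(3). So $\N p$ kills $\F_{n-1}$ and induces a functor $\bar p\colon\F_n/\F_{n-1}\to\N\sC$. On Ind-completions we have $\bar p\circ q\psi_n\simeq\N(pp^R)\simeq\id$. Hence $\bar p$ is an equivalence, which is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We induct on $|G|$. By treating each orbit of $V$ separately and replacing $G$ by its stabilizer, we may assume that $V=G/G$. The norm is then the tensor product of the norms along the orbits of $W$. By Corollary \ref{cor:linear}, we may thus assume that $W=G/H$.

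Let $f$ be a motivic equivalence in $\catp_H$ and let $E\colon\ucatp_G\to\E$ be a finitary $G$-localizing invariant. We must show that the cofiber $c\in\E_G$ of $E_G(\N_H^Gf)$ is zero.

Let $L<G$ be a proper subgroup. By base change, $\Res_L^G\N_H^Gf$ is the norm along the map of $L$-sets $W\to\ast$ of a restriction of $f$. It is a motivic equivalence by Corollary \ref{cor:linear} and the inductive hypothesis, so $\Res_L^Gc=0$. Now consider
\[
F=\map_{\E_G}(E_G(-),c)\colon\catp_G\longrightarrow\Sp\op.
\]
This is a Mackey invariant, since $\map(-,c)\colon\E_G\to\Sp\op$ preserves all colimits that exist. For $L<G$ and $\D\in\catp_L$ we have
\[
F(\Ind_L^G\D)\simeq\map(\Ind_L^GE_L(\D),c)\simeq\map(E_L(\D),\Res_L^Gc)=0.
\]
By Corollary \ref{cor:exact}, $F\circ\N_H^G$ is a Mackey invariant, so it inverts $f$ by Lemma \ref{lem:mackey}. But the fiber of the map of spectra $F(\N_H^Gf)$ is $\map(c,c)$. Hence $\map(c,c)=0$, and so $c=0$.
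\end{proof}

\end{document}
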